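\documentclass[secnumarabic,12pt,tightenlines,eqsecnum,aps,amsmath,amssymb,nofootinbib,prd]{revtex4-1}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Non-factorization of the Fock space of a string with point masses: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Barbero, Ju\'arez-Aubry, Margalef-Bentabol and Villase\~nor showed that the Fock space of a string with point masses at its ends has no natural factorization into Hilbert spaces for the masses and the string. Their argument computes the normal modes and their high frequency asymptotics. We prove the result, for all values of the physical parameters, without computing any mode or frequency: it suffices to apply an elementary inequality to the partial sums of a mode expansion. We also deduce that, in any tensor product decomposition with the string field acting on one factor, the other factor is trivial.
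\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of this paper is to give a short explanation of why a quantized string and the point masses attached to its ends cannot be treated as separate tensor factors. The question is relevant if the masses are to serve as detectors, since detector models usually take such a factorization as their starting point. It was settled by Barbero, Ju\'arez-Aubry, Margalef-Bentabol and Villase\~nor in \cite{BJMV}, and their answer motivates the boundary Hilbert spaces of \cite{BJMV2}. In precise terms, their main result is that the function equal to one at an end of the string and zero elsewhere does not belong to the one particle Hilbert space $\mathfrak h$. Hence $\mathfrak h$ does not split as $\mathbb C\oplus\mathfrak h_{\mathrm{string}}\oplus\mathbb C$ with the outer summands located at the masses, and the corresponding factorization of the Fock space is not available.

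The proofs that we know of rest on the explicit normal modes. In \cite{BJMV} one derives a transcendental equation for the frequencies, expands its large roots, computes the norms of the modes in closed form and expands them too. A certain series is then seen to diverge like the harmonic one. The closest later work is by Zahn \cite{Zahn}, who considers fields with generalized Wentzell boundary conditions. His models include the present one when the two point masses are equal and all the restoring frequencies coincide. He obtains two-sided bounds on the frequencies and on the boundary values of the modes, and observes that the field can be restricted to the boundary whereas its momentum cannot. Eigenvalue estimates are also the main tool in the study of the Casimir effect for more general dynamical boundary conditions \cite{JW}.

Our argument needs only that the modes form an orthonormal basis. Suppose that a vector of $\mathfrak h$ is supported at the ends, and truncate its mode expansion at a frequency $\Omega$. On the string the truncation coincides, up to a sign, with the discarded tail, so its $L^2$ norm there is $o(\Omega^{-1/2})$. The $L^2$ norm of its derivative is $O(\Omega^{1/2})$. The product of these norms controls the values at the ends, which must therefore tend to zero. This is the whole proof.

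The tools are classical. The self-adjoint treatment of boundary conditions containing the eigenvalue is that of Walter \cite{Walter} and Fulton \cite{Fulton}, also used in \cite{Zahn,JW}. The inequality is the one dimensional multiplicative trace inequality. Splitting a vector into low and high frequencies is the basic device of real interpolation \cite{BL}, and the phenomenon at work is akin to the exceptional behavior of boundary conditions in the Sobolev space $H^{1/2}$ \cite[Chapter 1]{LM}. What we contribute is the use of these tools in place of the spectral computation. No interpolation theorem and no result of \cite{BJMV} is assumed.

The paper is arranged as follows. Section \ref{classical} introduces the model and shows that its normal modes are complete. In section \ref{Fock} we build the Fock space, prove the main result (Theorem \ref{main}) and draw from it a stronger statement about arbitrary factorizations (Corollary \ref{cor}). Section \ref{conclusions} contains some final comments. An appendix checks that our one particle space is the one defined in \cite{BJMV} by means of Radon-Nikodym derivatives. A reader familiar with the model can go straight to Theorem \ref{main}, whose proof uses only \eqref{trace}, \eqref{green} and \eqref{h}.

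\section{Classical description}\label{classical}

\subsection{Lagrangian and field equations}

We use the units of \cite{BJMV}, in which the string has unit length, density and Young modulus. The remaining parameters are the point masses $\mu_0,\mu_1>0$, the frequencies $\widetilde\omega_0,\widetilde\omega_1\geq0$ of the springs attached to them, and the frequency $\widetilde\omega>0$ of the restoring force on the string. The index $j$ always ranges over $\{0,1\}$.

The mass distribution of the system is the measure $\nu=\mu_0\delta_0+\mathrm dx+\mu_1\delta_1$ on $[0,1]$. We work in the complex Hilbert space $L^2_\nu\cong\mathbb C\oplus L^2(0,1)\oplus\mathbb C$, with scalar product
\[
\langle v,u\rangle_\nu=\int_0^1\bar v u\,\mathrm dx+\sum_j\mu_j\overline{v(j)}u(j)\,.
\]
Its norm is written $\|\cdot\|_\nu$, while $\|\cdot\|$ stands for the norm of $L^2(0,1)$. The end values of an element of $L^2_\nu$ are independent of its values in the interior. Elements of the Sobolev spaces $H^k=H^k(0,1)$, $k=1,2$, are always identified with their continuous representatives on $[0,1]$. In this way they form subspaces of $L^2_\nu$, which are dense because they contain the polynomials.

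For $u\in H^1$ and $x\in[0,1]$ the fundamental theorem of calculus gives $|u(j)|^2\leq|u(x)|^2+2\int_0^1|u||u'|$. Integrating over $x$ we get the trace inequality
\begin{equation}\label{trace}
|u(j)|^2\leq\|u\|^2+2\|u\|\,\|u'\|\,.
\end{equation}

The Lagrangian is $L(Q,V)=\frac12\|V\|_\nu^2-\frac12E(Q,Q)$, where
\begin{equation}\label{energy}
E(v,u)=\int_0^1\big(\bar v'u'+\widetilde\omega^2\bar vu\big)\,\mathrm dx+\sum_j\mu_j\widetilde\omega_j^2\,\overline{v(j)}u(j)\,.
\end{equation}
By \eqref{trace}, $E$ is a scalar product on $H^1$ equivalent to the usual one. The equations of motion of the string and the masses combine into $\ddot u+Ku=0$, where $K:H^2\to L^2_\nu$ is defined by
\begin{equation}\label{K}
Ku=-u''+\widetilde\omega^2u\quad\textrm{in }(0,1)\,,\qquad
(Ku)(j)=-\frac{(-1)^j}{\mu_j}u'(j)+\widetilde\omega_j^2u(j)\,.
\end{equation}
An integration by parts shows that
\begin{equation}\label{green}
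\langle v,Ku\rangle_\nu=E(v,u)\,,\qquad v\in H^1,\ u\in H^2\,.
\end{equation}

\subsection{Normal modes}

The following standard fact (see \cite{Walter,Fulton}) is needed in order to define the quantum theory. We include its proof.

\begin{proposition}\label{modes}
The operator $K$ is self-adjoint, and $L^2_\nu$ has an orthonormal basis of real functions $Y_n\in H^2$ with $KY_n=\Omega_n^2Y_n$ and $0<\Omega_1\leq\Omega_2\leq\cdots$.
\end{proposition}

\begin{proof}
Let $f\in L^2_\nu$. The Riesz representation theorem provides $u\in H^1$, depending boundedly on $f$, such that $E(v,u)=\langle v,f\rangle_\nu$ for all $v\in H^1$. Taking $v\in C_c^\infty(0,1)$ we find $u''=\widetilde\omega^2u-f$ in $(0,1)$, so $u\in H^2$. Then \eqref{green} and the density of $H^1$ give $Ku=f$. By \eqref{green}, $K$ is also symmetric and positive definite. Thus it has a bounded, self-adjoint, positive inverse on $L^2_\nu$, which is compact because the inclusion $H^1\subset C[0,1]$ is compact \cite[Theorem 8.8]{Brezis}. The spectral theorem for compact self-adjoint operators yields the basis. It can be chosen real because $K$ commutes with complex conjugation.
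\end{proof}

\section{Fock quantization}\label{Fock}

\subsection{Construction of the Fock space}

We follow the usual construction \cite{Wald}, with the conventions of \cite{BJMV}. A positive frequency solution $\sum_nc_ne^{i\Omega_nt}Y_n$ is labelled by its initial value $\psi=\sum_nc_nY_n$, and the symplectic form induces on these solutions the scalar product $\langle\psi_1,\psi_2\rangle_+=2\langle\psi_1,K^{1/2}\psi_2\rangle_\nu$. Since $\Omega_n\geq\Omega_1>0$, their completion is a subspace of $L^2_\nu$, namely the domain of $K^{1/4}$:
\begin{equation}\label{h}
\mathfrak h=\Big\{\psi\in L^2_\nu\,:\,\sum_n\Omega_n|\langle Y_n,\psi\rangle_\nu|^2<\infty\Big\}\,.
\end{equation}
This is the one particle Hilbert space. The state space is the symmetric Fock space $\mathcal H=\mathcal F(\mathfrak h)$.

\subsection{Factorization of the Fock space}

Let $F_j\in L^2_\nu$ be the function equal to one at $j$ and zero elsewhere. We have
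\[
L^2_\nu=\mathbb CF_0\oplus L^2(0,1)\oplus\mathbb CF_1\,,
\]
and the Fock construction turns direct sums into tensor products. An analogous decomposition of $\mathfrak h$ would therefore provide one factor of $\mathcal H$ for each mass and one for the string. The main result of \cite[Section 3.2]{BJMV} is that there is none.

\begin{theorem}\label{main}
For all $\mu_j>0$, $\widetilde\omega_j\geq0$ and $\widetilde\omega>0$, the only $\psi\in\mathfrak h$ that vanishes almost everywhere in $(0,1)$ is $\psi=0$. In particular $F_0,F_1\notin\mathfrak h$, and there is no decomposition $\mathfrak h=\mathbb C\oplus\mathfrak h_{\mathrm{string}}\oplus\mathbb C$ whose outer summands are supported at the ends of the string.
\end{theorem}

\begin{proof}
Put $c_n=\langle Y_n,\psi\rangle_\nu$ and
\[
u_N=\sum_{n\leq N}c_nY_n\,,\qquad S=\sum_n\Omega_n|c_n|^2\,,\qquad T_N=\sum_{n>N}\Omega_n|c_n|^2\,.
\]
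By \eqref{h}, $S$ is finite and so $T_N\to0$. Using that $\psi$ vanishes in $(0,1)$ for the first line, and \eqref{green} for the second, we have
\begin{align*}
\|u_N\|^2&\leq\|\psi-u_N\|_\nu^2=\sum_{n>N}|c_n|^2\leq T_N/\Omega_N\,,\\
\|u_N'\|^2&\leq E(u_N,u_N)=\sum_{n\leq N}\Omega_n^2|c_n|^2\leq S\,\Omega_N\,.
\end{align*}
The frequency $\Omega_N$ cancels in the product, and \eqref{trace} gives
\[
|u_N(j)|^2\leq T_N/\Omega_1+2\sqrt{S\,T_N}\longrightarrow0\,.
\]
But $u_N\to\psi$ in $L^2_\nu$ and the point $j$ has positive measure, so $u_N(j)\to\psi(j)$. Hence $\psi(0)=\psi(1)=0$.
\end{proof}

This completes the proof of the result of \cite{BJMV}. The rest of the section goes a step further. As noted there, $\mathcal H$ has many other factorizations, and one may wonder whether some of them could still separate the masses from the string. A minimal requirement would be that the displacement of the string act only on the string factor. We show that this is already impossible.

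For a real $f\in L^2_\nu$ let $\kappa f=\frac12K^{-1/2}f\in\mathfrak h$, so that
\begin{equation}\label{kappa}
\langle\kappa f,\psi\rangle_+=\langle f,\psi\rangle_\nu\,,\qquad\psi\in\mathfrak h\,.
\end{equation}
The time zero field smeared with $f$ is $\hat\phi(f)=\sqrt\hbar\,\big(a(\kappa f)+a^*(\kappa f)\big)$. The unitary operators $W(f)=e^{i\hat\phi(f)}$ satisfy $W(f)W(g)=W(f+g)$, and they map the vacuum $\Psi_0$ to the coherent states
\begin{equation}\label{coherent}
W(f)\Psi_0=e^{-\hbar\|\kappa f\|_+^2/2}\sum_{n\geq0}\frac{(i\sqrt\hbar)^n}{\sqrt{n!}}\,(\kappa f)^{\otimes n}\,.
\end{equation}
Let $\mathcal T$ be the space of real functions in $C_c^\infty(0,1)$. Smearing with them probes only the interior of the string.

\begin{corollary}\label{cor}
Suppose that $\mathcal H$ is unitarily identified with $\mathcal H_{\mathrm{masses}}\otimes\mathcal H_{\mathrm{string}}$ in such a way that $W(f)$ has the form $1\otimes w(f)$ for every $f\in\mathcal T$. Then $\dim\mathcal H_{\mathrm{masses}}=1$.
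\end{corollary}

\begin{proof}
By \eqref{kappa}, a vector of $\mathfrak h$ orthogonal to $\kappa\mathcal T$ vanishes almost everywhere in $(0,1)$. Theorem \ref{main} then shows that $\kappa\mathcal T$ spans a dense subspace of $\mathfrak h$. Let $\Psi\in\mathcal H$ be orthogonal to $W(f)\Psi_0$ for all $f\in\mathcal T$. Replacing $f$ by $tf$ in \eqref{coherent} and comparing powers of $t\in\mathbb R$, we see that $\Psi$ is orthogonal to every $(\kappa f)^{\otimes n}$. By polarization it is orthogonal to all symmetrized products of elements of $\kappa\mathcal T$, so $\Psi=0$. Thus, if $\mathcal A$ is the linear span of the $w(f)$, the vectors $(1\otimes A)\Psi_0$ with $A\in\mathcal A$ are dense in $\mathcal H$.

It remains to run the familiar argument that a commutative algebra with a cyclic vector has multiplicity one. Suppose that $e_0,e_1\in\mathcal H_{\mathrm{masses}}$ are orthonormal, and let $\xi_0,\xi_1\in\mathcal H_{\mathrm{string}}$ be the components of $\Psi_0$ along them. The corresponding components of $(1\otimes A)\Psi_0$ are $A\xi_0$ and $A\xi_1$. By density, $\xi_1\neq0$ and there are $A_k\in\mathcal A$ with $A_k\xi_0\to\xi_1$ and $A_k\xi_1\to0$. The $w(f)$ are commuting unitaries, so $A_k$ is normal and $\|A_k^*\xi_1\|=\|A_k\xi_1\|\to0$. This leads to the contradiction
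\[
\|\xi_1\|^2=\lim_k\langle\xi_1,A_k\xi_0\rangle=\lim_k\langle A_k^*\xi_1,\xi_0\rangle=0\,.\qedhere
\]
\end{proof}

\section{Conclusions}\label{conclusions}

We have obtained the non-factorization theorem of \cite{BJMV} from two estimates on a partial sum and the inequality \eqref{trace}. The equation for the frequencies, the form of the modes, their normalization and all asymptotic expansions have been dispensed with. The explicit computation does give one piece of information that we have not sought, namely that the series in \eqref{h} diverges logarithmically for $\psi=F_j$. Up to a factor $\hbar/2$, this series is the vacuum variance of the momentum of the $j$-th mass. Its divergence is the analogue of the one known for an oscillator with Ohmic damping \cite{GWT}.

Since the modes are never computed, the argument applies to models that cannot be solved explicitly. Let $\Sigma\subset\mathbb R^d$ be a bounded Lipschitz domain, and let $K$ be a positive self-adjoint operator with compact inverse on $L^2(\Sigma)\oplus L^2(\partial\Sigma)$. Assume that its domain consists of pairs $(u,u|_{\partial\Sigma})$ with $u\in H^1(\Sigma)$, and that $\langle u,Ku\rangle\geq c\|u\|_{H^1(\Sigma)}^2$ there for some $c>0$. Replace \eqref{trace} by the inequality
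\[
\|u\|_{L^2(\partial\Sigma)}^2\leq C\|u\|_{L^2(\Sigma)}\|u\|_{H^1(\Sigma)}\,,\qquad u\in H^1(\Sigma)\,,
\]
of \cite[Theorem 1.6.6]{BS}. The proof of Theorem \ref{main} then shows that no non-zero vector in the domain of $K^{1/4}$ is supported on $\partial\Sigma$.

\appendix

\section{Comparison with the Radon-Nikodym formulation}\label{RN}

The one particle space of \cite{BJMV} is built from an operator $\widetilde\omega^2-\Delta_\mu$ on a space $L^2_\mu$ with a different measure. Here we check that this operator becomes $K$ after a rescaling of the two end values. Nothing in this appendix is used in the proofs above.

We first recall the definitions, as given in the appendix of \cite{BJMV}. Set $d_j=\mu_j(\widetilde\omega_j^2-\widetilde\omega^2)$ and let $\alpha_j>0$ be any solution of $\alpha_j(1-\alpha_jd_j)^2=\mu_j$. The measure is $\mu=\alpha_0\delta_0+\mathrm dx+\alpha_1\delta_1$, and $A(j)=d_j/(1-\alpha_jd_j)$. The non-zero numbers $\beta_j:=1+\alpha_jA(j)=(1-\alpha_jd_j)^{-1}$ satisfy
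\begin{equation}\label{beta}
\alpha_j=\mu_j\beta_j^2\,,\qquad A(j)=d_j\beta_j\,.
\end{equation}
Denote by $\gamma_j(u)$ the limit of $u(x)$ as $x\to j$ from the interior, which may now differ from $u(j)$. The derivative $\mathrm du/\mathrm d\mu$ equals $u'$ in $(0,1)$ and $(-1)^j\big(\gamma_j(u)-u(j)\big)/\alpha_j$ at $j$. The operator $\Delta_\mu$ acts as $u''$ in $(0,1)$ and as $\beta_j\,\mathrm d^2u/\mathrm d\mu^2$ at $j$. Its domain $\widehat{\mathcal D}$ consists of the $u\in L^2_\mu$ whose restriction to $(0,1)$ is in $H^2$ and which satisfy
\begin{equation}\label{robin}
(-1)^j\frac{\mathrm du}{\mathrm d\mu}(j)=A(j)u(j)\,,\qquad\textrm{that is,}\qquad\gamma_j(u)=\beta_ju(j)\,.
\end{equation}

Let $U:L^2_\mu\to L^2_\nu$ multiply the value at $j$ by $\beta_j$ and leave the interior values unchanged. It is unitary by \eqref{beta}, and \eqref{robin} says precisely that $U\widehat{\mathcal D}=H^2$. For $u\in\widehat{\mathcal D}$ these two equations give
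\[
(U\Delta_\mu u)(j)=\frac{\beta_j^2}{\alpha_j}(-1)^j\Big(\gamma_j(u')-\frac{\mathrm du}{\mathrm d\mu}(j)\Big)
=\frac{(-1)^j}{\mu_j}\gamma_j(u')-(\widetilde\omega_j^2-\widetilde\omega^2)\gamma_j(u)\,.
\]
Comparing with \eqref{K} we conclude that $U(\widetilde\omega^2-\Delta_\mu)U^{-1}=K$, domains included. The one particle space of \cite{BJMV} is the domain of $(\widetilde\omega^2-\Delta_\mu)^{1/4}$, so $U$ maps it unitarily onto $\mathfrak h$. Finally, $UF_j=\beta_jF_j$. Theorem \ref{main} therefore holds verbatim in the setting of \cite{BJMV}.

\end{document}
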